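\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\und}{\underline}
\newcommand{\mZ}{\underline{\Z}}
\newcommand{\uH}{\underline{H}}
\newcommand{\lam}[1]{\lambda_{\underline{#1}}}
\newcommand{\llra}[1]{\xrightarrow{\,#1\,}}
\newcommand{\dfn}{\textbf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Bredon cohomology for cyclic groups]{A short route to the Bredon
cohomology of a point for cyclic groups}
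\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dugger and Hazel determined much of the Bredon cohomology ring of a point for
a cyclic group, with constant integer coefficients. We give a shorter proof of
their main results. The central step is a four-term exact sequence that
expresses the cohomology in an arbitrary degree in terms of the positive cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=C_n$ be cyclic with generator $t$, and let $\mZ$ be the constant Mackey
ring. The $RO(G)$-graded cohomology of a point with coefficients in $\mZ$ has
been approached in many ways; see \cite{HHR}, \cite{Ze}, \cite{AMR} and
\cite{SY} for groups of prime-power order, and \cite{BD}, \cite{DH1} and
\cite{Zh} for general $n$. Dugger and Hazel \cite{DH1} treat it as a question
about chain complexes of $\mZ$-modules. Their answers are concrete, but the
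proofs draw on the homological algebra of \cite{DH2}, on two spectral
sequences, and on a classification of chain maps up to homotopy. Our aim is to
reach the same answers without these tools.
\medskip

We need some notation to state the results. For $d\mid n$ let $\lambda_d$ be
the plane on which $t$ rotates by $2\pi/d$, so that $\lambda_1=2$. As in
\cite{DH1}, we grade by the free abelian group $\D_n$ on $1$ and the
$\lambda_d$ with $d>1$. That paper takes $n$ odd, in which case no information
is lost by doing so. Our arguments do not use the parity of $n$.

Put $\Theta_d=G/\langle t^d\rangle$. For $\beta\in\D_n$ we write $\uH^\beta$
for the Mackey-functor-valued cohomology of a point, and $H^\beta$ for its
value at $\Theta_1$. There are Euler classes $a_d\in H^{\lambda_d}$ and
orientation classes $u_d\in H^{\lambda_d-2}$. The ideal $I_d\subseteq\mZ$ is
generated by $1\in\mZ(\Theta_d)$.

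A \dfn{list} is a sequence $\und d=(d_1,\dots,d_s)$ of divisors of $n$. We set
\[
\lam d=\textstyle\sum_j\lambda_{d_j},\qquad u_{\und d}=\prod_j u_{d_j},\qquad
m_i(\und d)=u_{d_1}\cdots u_{d_i}\,a_{d_{i+1}}\cdots a_{d_s}.
\]
The list is a \dfn{divisor string} if each term divides the next. Sorting the
$\ell$-adic valuations of the $d_j$ into increasing order, separately for each
prime $\ell$, produces the \dfn{associated string} $\und D=(D_1,\dots,D_s)$.
The degrees $m+\lam d$ with $m\in\Z$ form the \dfn{positive cone}. The degrees
$m-\lam d$ with some $d_j>1$ form the \dfn{negative cone}. All other degrees
are \dfn{irregular}.

Finally, let $F_d=\Z[t]/(t^d-1)$, with augmentation $\epsilon$ and norm element
$N=1+t+\dots+t^{d-1}$. The \dfn{linear complex} $L(\und d)$ is
\[
F_{d_s}\llra{1-t}F_{d_s}\llra{N\epsilon}F_{d_{s-1}}\llra{1-t}\cdots
\llra{N\epsilon}F_{d_1}\llra{1-t}F_{d_1}\llra{\epsilon}\Z,
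\]
in degrees $2s$ down to $0$.

The main results of \cite{DH1} appear as a series of propositions in its
introduction. We gather them into one statement, leaving four reduction rules
to Proposition~\ref{pr:reduce}.

\begin{thm}[Dugger--Hazel]\label{th:main}
Let $\und d$ be a list of length $s\geq1$, with associated string $\und D$.
\begin{enumerate}[(a)]
\item There is an equivalence $S^{\lam d}\simeq L(\und D)$. For $b,c\mid n$
there is a unique unit $\chi_{b,c}\in H^\star$ with
$\chi_{b,c}u_bu_c=u_{(b,c)}u_{[b,c]}$. Up to sign, every homogeneous unit is a
product of these and their inverses.

\item We have $\uH^{\lam d-2i}\cong\mZ/I_{D_{i+1}}$ for $0\leq i<s$ and
$\uH^{\lam d-2s}\cong\mZ$, and all other $\uH^{\lam d+m}$ vanish. The positive
cone is the quotient of $\mZ[a_d,u_d:1<d\mid n]$ by the Euler relations, which
say that $a_d$ restricts to zero at $\Theta_d$, and the gold relations
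\[ \tfrac{b}{(b,c)}\,a_bu_c=\tfrac{c}{(b,c)}\,a_cu_b. \]

\item We have $\uH^{2i+1-\lam d}\cong\mZ/I_{D_i}$ for $1\leq i<s$, and
multiplication by $u_{\und d}$ maps $\uH^{2s-\lam d}$ isomorphically onto
$I_{D_s}\subseteq\uH^0$. All other $\uH^{m-\lam d}$ vanish. If $\und d$ is a
string then $\uH^{2i+1-\lam d}$ is generated by a class $\Omega/m_i(\und d)$,
and these fractions obey the evident cancellation rules.

\item If $\und c$ is a string and $m$ is odd, then $H^{\lam d-\lam c+m}$ is
generated by products of $au$-monomials of degree $\lam d-2j$ with the classes
$\Omega/m_i(\und c)$. The ring $H^\star$ is strictly commutative.

\item We have $\uH^\star\otimes\Q=\und{\Q}[u_d^{\pm1}:1<d\mid n]$. Suppose that
$\und c$ and $\und d$ are strings of length $s$. Consider the paths in the array
\[
\begin{matrix} & d_1&d_2&\cdots&d_s\\ 1&c_1&c_2&\cdots&c_s\end{matrix}
\]
that start at $1$ and move right, diagonally up and right, or down. The value
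of a path is the product of the entries it visits. Then the image of
$H^{\lam d-\lam c}$ in $H^\star\otimes\Q$ is generated by
$M\cdot u_{\und d}/u_{\und c}$, where
\[
M=\frac{\gcd\{\text{values of paths ending at $c_s$}\}}
{\gcd\{\text{values of paths ending at $c_s$ or $d_s$}\}}.
\]
For arbitrary lists of equal length, $M$ is that of the associated strings.
\end{enumerate}
\end{thm}

The fractions in (c) are the ``negative $\gamma$-classes'' of \cite{DH1}; see
Remark~\ref{re:gamma}.

Our proof rests on one observation: if $b\mid c$, then $u_b$ becomes an
equivalence after tensoring with $F_c$. A first induction then shows that
$L(\und d)$, which is visibly a subcomplex of $S^{\lam d}$, is a model for this
sphere when $\und d$ is a string. This gives the positive cone. A second
induction gives the following result, which carries us from the positive cone
to every other degree.

\begin{thm}\label{th:seq}
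Let $\und c$ be a string of length $q$ and $\und d$ any list (either may be
empty). For $\beta=\lam d-\lam c+2k$ there is an exact sequence
\[
0\to\uH^\beta\to\bigoplus_{i=0}^q\uH^{\lam d+2k-2i}\llra{\partial}
\bigoplus_{i=1}^q\uH^{\lam d+\lambda_{c_i}+2k-2i}\to\uH^{\beta+1}\to0.
\]
The first map sends $f$ to $(f\,m_i(\und c))_i$, and
$\partial(y)_i=u_{c_i}y_{i-1}-a_{c_i}y_i$.
\end{thm}

Taking $\und d$ empty gives the negative cone at once, and the last map gives
the odd classes. The kernel of $\partial$ is described by a chain of
congruences, and solving them from left to right gives the path formula.

\subsection{Earlier work}
For prime powers, cell structures like $L(\und d)$ and the gold relation go
back to Hill, Hopkins and Ravenel \cite{HHR}. The presentation of the positive
cone is due to Basu and Dey \cite{BD}.

The closest relative of Theorem~\ref{th:seq} is the work of Zhang \cite{Zh},
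who computes the entire graded Tambara functor for all cyclic groups. That is
much more than we do here. For a cyclic $p$-group, Zhang writes $H\mZ$ as the
homotopy limit of a zigzag of homotopy fixed point spectra, Tate spectra and
one localization. The terms of the zigzag are then computed, and the Sylow
subgroups are assembled. Related Tate gluing is used in \cite{AMR}. Our proof
also uses a zigzag, but its terms are only the three-term complexes
$S^{\lambda_c}$ and shifts of $\Z$. It needs no completions or Tate
constructions, and it treats all primes together. The idea of exploiting a
vanishing tensor product of cones is familiar from \cite{BG2} and \cite{GM}.

Several ideas come from \cite{DH1} itself. These are the vanishing in
Lemma~\ref{le:key}, the maps $\phi_{b,c}$ and their use in proving the gold
relation, the $\ell$-local reduction of monomials in
Proposition~\ref{pr:pos}, and the symbol $\Omega$. Remark~5.2 of that paper
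presents the positive spheres as homotopy colimits of zigzags. No result of
\cite{DH1} or \cite{DH2} is assumed below. We do not revisit the supplementary
computations in the body of \cite{DH1}, such as the chart for $C_{\ell^2}$ and
the change-of-group results.

\subsection{Notation and terminology}
The gcd and lcm are written $(b,c)$ and $[b,c]$, and $v_\ell$ is the valuation
at a prime $\ell$. For a list of length $s$ we put $d_{s+1}=D_{s+1}=0$, and we
set $I_0=0$. A degree is even or odd according to the parity of its
coefficient of $1$. The degree of $y$ is $|y|$.

\section{Permutation modules and their homotopy category}

This section fixes the setting, which requires two standard citations, and
proves the lemma on which everything else depends.

\subsection{Complexes of permutation modules}
Put $K_e=\langle t^e\rangle$. Sending $F$ to the Mackey functor
$\Theta_e\mapsto F^{K_e}$ is an equivalence from finitely generated permutation
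modules to finitely generated free $\mZ$-modules, and it takes $\otimes$ to the
box product (see \cite[Section 16]{TW} and \cite{BG1}). We may therefore work
in the homotopy category $\cD$ of bounded complexes of such modules, which is a
full monoidal subcategory of the derived category of $\mZ$. Homology is given
by $\uH_i(X)(\Theta_e)=H_i(X^{K_e})$, and a map is an equivalence exactly when
it is an isomorphism on homology. We call it an \dfn{$\ell$-equivalence} if it
is an isomorphism on homology tensored with $\Z_{(\ell)}$.

Let $E_d$ be the complex
\[ \Z\llra{N}F_d\llra{1-t}F_d\llra{\epsilon}\Z \]
in degrees $3$ down to $0$. Orbit sums identify $F_d^{K_e}$ with $F_{(d,e)}$.
Under this identification $N$ is preserved and $\epsilon$ is multiplied by
$d/(d,e)$. Since $I_d$ is the image of $\epsilon$, we find
\begin{equation}\label{eq:E}
I_d(\Theta_e)=\tfrac{d}{(d,e)}\Z,\qquad \uH_0(E_d)=\mZ/I_d,\qquad
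\uH_i(E_d)=0\ \text{ for } i\neq0.
\end{equation}

\subsection{Spheres and the cohomology ring}
The sphere $S^{\lambda_d}$ is the complex $F_d\llra{1-t}F_d\llra{\epsilon}\Z$ in
degrees $2,1,0$. The class $a_d$ is the cycle $1$ in degree $0$, and $u_d$ is
the cycle $N$ in degree $2$. Thus $E_d$ is the cone of
$u_d\colon\Sigma^2\Z\to S^{\lambda_d}$. We use $u_1$ to identify
$S^{\lambda_1}$ with $\Sigma^2\Z$, so that $u_1=1$ and $a_1=0$.

Each sphere is invertible. Indeed, the coevaluation
$\Z\to S^{\lambda_d}\otimes(S^{\lambda_d})^*$ is a degreewise split injection
and a quasi-isomorphism of complexes of abelian groups. Its cokernel is a
bounded exact complex of free $\Z[G/K_d]$-modules, hence is contractible.

So $S^\beta$ is defined for all $\beta\in\D_n$, and we put
$\uH^\beta=\uH_0(S^\beta)$. By \cite[Proposition 1.2]{D} these form an
associative graded ring, whose commutation rule is determined by the scalars
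through which the twist acts on the squares of the basic spheres. For
$S^{\lambda_d}$ this scalar is $1$, because the twist fixes $N\otimes N$. Hence
even classes are central. For any $X$ in $\cD$ we also have the graded module
$\uH^\beta\langle X\rangle=\uH_0(X\otimes S^\beta)$, and cofiber sequences give
long exact sequences of these modules. We write $\Cone(y)$ for the cone of a
homogeneous class $y\colon S^{-|y|}\to\Z$.

\begin{lemma}\label{le:key}
The homology of $E_b\otimes F_c$ is concentrated in degree $0$ and is killed by
$b/(b,c)$. Consequently, if the terms of $Y\in\cD$ are sums of modules $F_c$
with $b\mid c$, then $u_b\otimes Y$ is an equivalence. If these $c$ only
satisfy $v_\ell(b)\leq v_\ell(c)$, it is an $\ell$-equivalence.
\end{lemma}

\begin{proof}
The $G$-set $\Theta_c\times\Theta_e$ is a union of copies of $\Theta_{[c,e]}$.
So $(E_b\otimes F_c)^{K_e}=\Hom_G(F_c\otimes F_e,E_b)$ is a sum of copies of
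$E_b^{K_{[c,e]}}$, and the first claim follows from \eqref{eq:E}. The others
follow by filtering $Y$ by degree.
\end{proof}

The hypotheses on $Y$ are preserved by tensoring with any object of $\cD$, so
the lemma applies equally to a product of classes $u_b$. Up to a sphere,
$\Cone(a_c)$ is the complex $F_c\to F_c$. We obtain:

\begin{cor}\label{co:key}
If $U$ is a product of classes $u_b$ with every $b$ dividing $c$, then
$\Cone(U)\otimes\Cone(a_c)\simeq0$. In particular $a_c$ acts invertibly on
$\Cone(U)$. \qed
\end{cor}

The lemma also shows that $E_d\otimes Y$ has torsion homology for every $Y$.
So each $u_d$ is invertible in $\uH^\star\otimes\Q$. The integer-graded part of
$\uH^\star$ is $\mZ$ in degree $0$, and the first statement of
Theorem~\ref{th:main}(e) follows.

\section{First relations}

One family of chain maps supplies both the gold relations and the units that
turn lists into strings.

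\subsection{The maps $\phi_{b,c}$}
Let $g=(b,c)$. There is a $G$-map $F_b\to F_c$ sending $1$ to
$1+t^g+t^{2g}+\dots+t^{c-g}$. It multiplies augmentations by $c/g$, and
therefore sends $N$ to $(b/g)N$. Use this map in degrees $1$ and $2$, and
multiplication by $c/g$ in degree $0$. The result is a chain map
$S^{\lambda_b}\to S^{\lambda_c}$, that is, a class
$\phi_{b,c}\in H^{\lambda_c-\lambda_b}$. It satisfies
\begin{equation}\label{eq:phi}
\phi_{b,c}\,a_b=\tfrac cg\,a_c,\qquad \phi_{b,c}\,u_b=\tfrac bg\,u_c.
\end{equation}
Evaluating $\phi_{b,c}a_bu_b$ in two ways gives the gold relation. The Euler
relation holds by \eqref{eq:E}.

\begin{prop}\label{pr:chi}
There is a unique unit $\chi_{b,c}$ with $\chi_{b,c}u_bu_c=u_{(b,c)}u_{[b,c]}$.
\end{prop}

\begin{proof}
Put $g=(b,c)$ and $h=[b,c]$, and choose integers with
$x\frac cg+y\frac bg=1$. Set
\[
\chi=x\,\phi_{b,h}\phi_{c,g}+y\,\phi_{c,h}\phi_{b,g},\qquad
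\chi'=x\,\phi_{h,b}\phi_{g,c}+y\,\phi_{h,c}\phi_{g,b}.
\]
By \eqref{eq:phi} we have $\chi u_bu_c=u_gu_h$ and $\chi'u_gu_h=u_bu_c$. So
$\chi'\chi\in H^0=\Z$ fixes $u_bu_c$, which has infinite order, and hence
$\chi'\chi=1$. Uniqueness follows because $H^{|\chi|}=\Z\chi$.
\end{proof}

Replacing $(d_j,d_k)$ by its gcd and lcm puts the two valuations in order at
every prime. Doing this for the pairs $j<k$ in lexicographic order turns
$\und d$ into $\und D$. This proves:

\begin{cor}\label{co:sort}
A product of $\chi$-classes gives an equivalence $S^{\lam d}\simeq S^{\lam D}$
taking $u_{\und d}$ to $u_{\und D}$. \qed
\end{cor}

\section{Linear models and the positive cone}

For any list $\und d$, the linear complex is the following subcomplex of
$S^{\lam d}=S^{\lambda_{d_1}}\otimes\dots\otimes S^{\lambda_{d_s}}$:
\[
L(\und d)=\sum_{i=1}^s N\otimes\dots\otimes N\otimes S^{\lambda_{d_i}}
\otimes1\otimes\dots\otimes1 .
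\]
Here $N$ and $1$ denote the cycles $u$ and $a$. The bottom of each summand is
the norm element at the top of the previous one, and this accounts for the
differential $N\epsilon$. The norm element in degree $2i$ is the cycle
$m_i(\und d)$. By \eqref{eq:E}, the homology of $L(\und d)$ vanishes in odd
degrees, and
\[
\uH_{2i}L(\und d)=\mZ/I_{d_{i+1}},\ \text{ generated by } m_i(\und d)
\qquad(0\leq i\leq s).
\]

\begin{prop}\label{pr:linear}
The inclusion $L(\und d)\subseteq S^{\lam d}$ is an equivalence if $\und d$ is
a string. It is an $\ell$-equivalence if
$v_\ell(d_1)\leq\dots\leq v_\ell(d_s)$.
\end{prop}

\begin{proof}
Induct on $s$, the case $s\leq 1$ being trivial. Let
$\und d'=(d_1,\dots,d_{s-1})$. Our map restricts to the inclusion
$L(\und d')\otimes1\subseteq S^{\lambda_{\und d'}}\otimes 1$ of degreewise
split subcomplexes. On the quotients it induces
$u_{\und d'}\otimes(F_{d_s}\to F_{d_s})$, to which Lemma~\ref{le:key} applies.
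\end{proof}

With Corollary~\ref{co:sort}, this gives $S^{\lam d}\simeq L(\und D)$.

Now let $P$ be the graded Mackey ring presented in Theorem~\ref{th:main}(b).
The previous section gives a map $P\to\uH^\star$. Put $u_1=1$ and $a_1=0$ in
$P$. The relations continue to hold with these included, because transferring
the Euler relation gives $da_d=0$.

For $J\subseteq\{1,\dots,s\}$ define a monomial and its \dfn{weight} by
\[
\mu_J=\prod_{j\in J}u_{d_j}\prod_{j\notin J}a_{d_j},\qquad
w_J=\prod_{j\in J}d_j .
\]
The $\mu_J$ with $|J|=i$ generate $P^{\lam d-2i}$, and $P^{\lam d+m}=0$ for all
other $m$. Let $\pi_i(\und d)=D_1\cdots D_i$. This is the gcd of the $w_J$ with
$|J|=i$, as one sees prime by prime. Note that $\pi_{s+1}(\und d)=0$.

\begin{prop}\label{pr:pos}
The map from $P$ to the positive cone is an isomorphism. For $0\leq i\leq s$ we
have $\uH^{\lam d-2i}\cong\mZ/I_{D_{i+1}}$, and there is an isomorphism
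\[ H^{\lam d-2i}\cong\pi_i(\und d)\Z\,/\,\pi_{i+1}(\und d)\Z \]
sending each monomial to its weight.
\end{prop}

\begin{proof}
Write $\pi_i(\und d)=\sum r_Jw_J$ with $r_J\in\Z$, and put
$\xi=\sum r_J\mu_J$. We claim that $\mu_J=(w_J/\pi_i(\und d))\,\xi$, and that
$1\mapsto\xi$ gives isomorphisms
\[ \mZ/I_{D_{i+1}}\to P^{\lam d-2i}\to\uH^{\lam d-2i}. \]
These claims, and the vanishing of the other $\uH^{\lam d+m}$, can be checked
after tensoring with each $\Z_{(\ell)}$. Fix $\ell$ and reorder $\und d$ so
that $v_\ell(d_j)=v_\ell(D_j)$ for all $j$. The vanishing now follows from
Proposition~\ref{pr:linear}.

For $j<k$ the gold relation reads
$a_{d_j}u_{d_k}=(d_k/d_j)\,a_{d_k}u_{d_j}$. Repeated use gives
$\mu_J=(w_J/w)\,m_i(\und d)$, where $w=d_1\cdots d_i$. Hence $\xi$ is
$m_i(\und d)$ times the unit $\pi_i(\und d)/w$. This proves the first claim,
and shows that $m_i(\und d)$ generates $P^{\lam d-2i}$. When $i<s$ this
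generator is a multiple of $a_{d_{i+1}}$. So by the Euler relation it defines a
surjection $\mZ/I_{d_{i+1}}\to P^{\lam d-2i}$, as it trivially does when $i=s$.
The composite to $\uH^{\lam d-2i}$ is an isomorphism by
Proposition~\ref{pr:linear}, so both maps are isomorphisms. Finally,
$I_{d_{i+1}}$ and $I_{D_{i+1}}$ agree at $\ell$ by \eqref{eq:E}.
\end{proof}

This proves Theorem~\ref{th:main}(b). We can also finish part (a).

\begin{proof}[Proof of the classification of units]
A unit of degree $\beta$ is an equivalence $\Z\simeq S^\beta$, so $\beta$ has
dimension zero. Padding with $1$'s, write $\beta=\lam d-\lam c$ for lists of
equal length. After multiplying by $\chi$-classes and their inverses, we may
assume that both lists are strings. Comparing the homology of
$S^{\lam c}\simeq S^{\lam d}$ then gives $\und c=\und d$. So the unit lies in
$H^0=\Z$ and equals $\pm1$.
\end{proof}

\section{Resolving negative spheres}

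We now build a negative sphere out of positive ones. This proves
Theorem~\ref{th:seq}, and the negative cone is its first application.

\begin{prop}\label{pr:zigzag}
If $\und c$ is a string of length $q$, then $S^{-\lam c}$ is the homotopy limit
of
\[
S^0\llra{u_{c_1}}S^{\lambda_{c_1}-2}\xleftarrow{a_{c_1}}S^{-2}\llra{u_{c_2}}
\ \cdots\ \llra{u_{c_q}}S^{\lambda_{c_q}-2q}\xleftarrow{a_{c_q}}S^{-2q}.
\]
More precisely, with $\partial$ as in Theorem~\ref{th:seq}, there is a cofiber
sequence
\[
S^{-\lam c}\llra{(m_i(\und c))}\bigoplus_{i=0}^qS^{-2i}\llra{\partial}
\bigoplus_{i=1}^qS^{\lambda_{c_i}-2i}.
\]
\end{prop}

\begin{proof}
Let $T_q$ be the homotopy fiber of $\partial$. By construction $T_0=S^0$, and
$T_q$ is the homotopy pullback of
$T_{q-1}\to S^{\lambda_{c_q}-2q}\leftarrow S^{-2q}$. Here the first map is the
projection to $S^{-2(q-1)}$ followed by $u_{c_q}$, and the second is $a_{c_q}$.

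Let $\und c'=(c_1,\dots,c_{q-1})$. By induction
$T_{q-1}\simeq S^{-\lambda_{\und c'}}$, and the first map becomes
$u_{c_q}m_{q-1}(\und c')=u_{\und c}$. Consider the square
\[
\begin{CD}
S^{-\lam c} @>{a_{c_q}}>> S^{-\lambda_{\und c'}}\\
@V{u_{\und c}}VV @VV{u_{\und c}}V\\
S^{-2q} @>{a_{c_q}}>> S^{\lambda_{c_q}-2q}.
\end{CD}
\]
Up to a sphere, its total complex is $\Cone(u_{\und c})\otimes\Cone(a_{c_q})$,
which vanishes by Corollary~\ref{co:key}. So the square is a homotopy pullback,
and $T_q\simeq S^{-\lam c}$. The projection to $S^{-2i}$ is
$m_i(\und c')a_{c_q}=m_i(\und c)$ for $i<q$, and it is
$u_{\und c}=m_q(\und c)$ for $i=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:seq}]
Tensor the cofiber sequence with $S^{\lam d+2k}$ and take homology. The
positive cone vanishes in odd degrees, so the long exact sequence breaks into
the stated four-term pieces.
\end{proof}

\subsection{The modules in the negative cone}\label{se:neg}
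Take $\und d$ empty and $q\geq1$ in Theorem~\ref{th:seq}. Both middle terms
vanish unless $0\leq k\leq q$. In that range $\partial$ is the map
\[
\mZ\longrightarrow\mZ/I_{c_k}\oplus\mZ,\qquad 1\mapsto(-1,1),
\]
except that the first summand is absent when $k=0$ and the second is absent
when $k=q$. For $k=0$ it is an isomorphism. For $0<k<q$ it is injective, with
cokernel $\uH^{2k+1-\lam c}\cong\mZ/I_{c_k}$. For $k=q$ it is surjective, and
$m_q(\und c)=u_{\und c}$ identifies $\uH^{2q-\lam c}$ with the kernel
$I_{c_q}$. Corollary~\ref{co:sort} extends this from strings to all lists, and
gives the modules in Theorem~\ref{th:main}(c).

\subsection{Generators for the torsion}
Let $U$ be a product of classes $u_b$, and $A$ a product of classes $a_c$, with
every $b$ dividing every $c$. In the exact sequence
\[
\uH^{\beta-|U|}\llra{U}\uH^\beta\longrightarrow
\uH^\beta\langle\Cone(U)\rangle\llra{\delta}\uH^{\beta+1-|U|}\llra{U}
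\uH^{\beta+1}
\]
write $\bar1$ for the image of $1\in H^0$. By Corollary~\ref{co:key}, $A$ acts
invertibly on $\uH^\star\langle\Cone(U)\rangle$. We may therefore define
\[ \frac{\Omega}{UA}=\delta(A^{-1}\bar1)\in H^{1-|U|-|A|}. \]
This class is zero if $U$ or $A$ is an empty product. The next result completes
the proof of Theorem~\ref{th:main}(c).

\begin{prop}\label{pr:omega}
Whenever the fractions are defined, we have
\[
a_c\cdot\frac{\Omega}{UAa_c}=\frac{\Omega}{UA}=u_b\cdot\frac{\Omega}{u_bUA}.
\]
If $\und c$ is a string of length $q$ and $1\leq k<q$, then
$\Omega/m_k(\und c)$ generates $\uH^{2k+1-\lam c}$.
\end{prop}

\begin{proof}
The first equality is the linearity of $\delta$. The second is the naturality
of $\delta$ for the map $\Cone(u_bU)\to\Cone(U)$, which preserves $\bar1$.

Now put $U=u_{c_1}\cdots u_{c_k}$ and $A=a_{c_{k+1}}\cdots a_{c_q}$. By
Section~\ref{se:neg}, both $\uH^{1-|U|}$ and $\uH^{1-|A|}$ vanish. These two
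facts make the first and last maps surjective in
\[
\uH^0\to\uH^0\langle\Cone(U)\rangle\llra{A^{-1}}
\uH^{-|A|}\langle\Cone(U)\rangle\llra{\delta}\uH^{2k+1-\lam c}.
\]
The composite sends $1$ to $\Omega/m_k(\und c)$.
\end{proof}

\begin{remark}\label{re:gamma}
Cancelling any factor other than $u_{c_k}$ from $\Omega/m_k(\und c)$, while
leaving at least one $a$-class, takes a generator of $\mZ/I_{c_k}$ to a
generator of $\mZ/I_{c_k}$. So these multiplications are isomorphisms. The
negative $\gamma$-classes of \cite{DH1} are defined by transporting a generator
$\gamma_b\in H^{3-2\lambda_b}$ across exactly these isomorphisms. With
$\gamma_b=\Omega/u_ba_b$ they are our fractions, and any other generator only
rescales them by units modulo $b$.

The symbol $\Omega$ appears in \cite[Section 6]{DH1} as an unexplained
mnemonic, subject to two ``inverse gold relations'' for $c\mid d$. With the
definition above, these follow directly from $a_cu_d=\frac dc\,a_du_c$:
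\begin{align*}
u_d\cdot\frac{\Omega}{Uu_ca_dA}&=a_cu_d\cdot\frac{\Omega}{Uu_ca_ca_dA}
=\frac dc\cdot\frac{\Omega}{Ua_cA},\\
a_c\cdot\frac{\Omega}{Uu_ca_dA}&=a_cu_d\cdot\frac{\Omega}{Uu_cu_da_dA}
=\frac dc\cdot\frac{\Omega}{Uu_dA}.
\end{align*}
In each line, the middle fraction is defined whenever the outer two are.
\end{remark}

\section{Consequences for the irregular degrees}

It remains to read off parts (d) and (e) of Theorem~\ref{th:main} from the two
ends of the four-term sequence.

\begin{proof}[Proof of Theorem~\ref{th:main}(d)]
Let $\delta_i$ be the $i$th component of the connecting map for
Proposition~\ref{pr:zigzag}. It is linear over the even classes. By
Theorem~\ref{th:seq} and Proposition~\ref{pr:pos}, the group
$H^{\lam d-\lam c+2k+1}$ is generated by the elements
$\delta_i(\mu z)=\mu\,\delta_i(z)$, where $\mu$ is a monomial for the list
$\und d$ and $z$ is $a_{c_i}$ or $u_{c_i}$. The class $\delta_i(z)$ has degree
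$m-\lam c$ with $m$ odd. So it is an integer multiple of some
$\Omega/m_j(\und c)$, or is zero.

A product of two $\Omega$-classes is torsion and lies in an even degree
$m-\lam b$. These groups are torsion-free by Section~\ref{se:neg}, so the
product vanishes. Up to $\chi$-classes, every odd degree has the form just
considered. Hence any two odd classes have product zero. Since even classes are
central, $H^\star$ is commutative.
\end{proof}

\begin{prop}\label{pr:cong}
Let $\und c$ and $\und d$ be strings of length $s$. The equations
$f\,m_i(\und c)=y_i\,m_i(\und d)$ identify $H^{\lam d-\lam c}$ with the group
of tuples $(y_0,\dots,y_s)$, $y_i\in\Z/d_{i+1}$, such that
\[
c_i\,y_{i-1}\equiv d_i\,y_i\pmod{d_i\,(c_i,d_{i+1})}\qquad(1\leq i\leq s).
\]
The rationalization of $f$ is $y_s\cdot u_{\und d}/u_{\und c}$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{th:seq} with $k=0$, and write $\pi_i=d_1\cdots d_i$. The
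$i$th component of $\partial$ lands in $H^{\lam d+\lambda_{c_i}-2i}$. By
Proposition~\ref{pr:pos}, this group is detected by weights modulo
$(c_i\pi_i,\pi_{i+1})=\pi_i\,(c_i,d_{i+1})$. The monomials
$u_{c_i}m_{i-1}(\und d)$ and $a_{c_i}m_i(\und d)$ have weights $c_i\pi_{i-1}$
and $d_i\pi_{i-1}$. Cancelling $\pi_{i-1}$ gives the congruence. The last
statement is the equation $fu_{\und c}=y_su_{\und d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(e)]
By Corollary~\ref{co:sort} we need only treat strings. Let $e_j$ be the gcd of
the values of the paths ending at $c_j$, and $g_j$ the gcd for the paths ending
at $c_j$ or $d_j$. Put $e_0=g_0=1$. A path reaches $d_j$ from either entry of
the previous column, and it reaches $c_j$ from $c_{j-1}$ or $d_j$. Therefore
\[
e_j=c_j\,(e_{j-1},d_jg_{j-1}),\qquad g_j=(c_je_{j-1},d_jg_{j-1}).
\]
Set $M_j=e_j/g_j$ and $r_j=(M_j,d_{j+1})$, so that $r_0=1$ and $r_s=M$. The
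recursion becomes
\[ M_j=\frac{c_jr_{j-1}}{(c_jr_{j-1},d_j)}. \]
In particular $M_j$ divides $c_j$, because $r_{j-1}$ divides $d_j$.

We claim that an integer $y_j$ occurs in a solution of the first $j$
congruences of Proposition~\ref{pr:cong} exactly when $r_j\mid y_j$. This is
clear for $j=0$. By induction, the condition on $y_j$ is
\[ d_jy_j\in c_jr_{j-1}\Z+d_j(c_j,d_{j+1})\Z. \]
This is equivalent to $y_j\in M_j\Z+(c_j,d_{j+1})\Z$, and the right side is
$r_j\Z$. The case $j=s$ is the theorem.
\end{proof}

\begin{example}
Take $s=2$. A class is torsion when $y_2=0$. The second congruence then forces
$y_1=0$, and the first says that $d_1(c_1,d_2)$ divides $c_1y_0$. Hence
\[
H^{\lambda_{d_1}+\lambda_{d_2}-\lambda_{c_1}-\lambda_{c_2}}\cong
\Z\oplus\Z\Big/\tfrac{(c_1,d_1d_2)}{(c_1,d_2)},
\]
in agreement with \cite[Section 7]{DH1}.
\end{example}

We close with the remaining statements from the introduction of \cite{DH1}.
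Their original proofs are already short, and ours stay close to them except in
part (c).

\begin{prop}\label{pr:reduce}
Let $\und c$ and $\und d$ be strings of lengths $q$ and $s$, and put
$\beta=\lam d-\lam c$.
\begin{enumerate}[(a)]
\item If $q\geq1$ and $k\geq4$, then
$u_{c_1}\colon\uH^{\beta+k}\to\uH^{\beta+\lambda_{c_1}+k-2}$ is an isomorphism.
\item If $s\geq1$ and $k<0$, then
$u_{d_1}\colon\uH^{\beta-\lambda_{d_1}+k+2}\to\uH^{\beta+k}$ is an isomorphism.
\item If $q>s$ and $\und c'=(c_1,\dots,c_s)$, then $a_{c_{s+1}}\cdots a_{c_q}$
maps $H^\beta$ isomorphically onto the torsion subgroup of
$H^{\lam d-\lambda_{\und c'}}$.
\item If $q<s$ and $\und d'=(d_1,\dots,d_q)$, then
$a_{d_{q+1}}\cdots a_{d_s}\colon H^{\lambda_{\und d'}-\lam c}\to H^\beta$ is
surjective, with infinite cyclic kernel.
\end{enumerate}
\end{prop}

\begin{proof}
Corollary~\ref{co:key} gives $E_b\otimes S^{\pm\lambda_c}\simeq E_b$ when
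$b\mid c$. The map in (a) is $\uH_{2-k}$ of a map with cone
$E_{c_1}\otimes S^\beta\simeq E_{c_1}\otimes S^{\lam d}$. This cone has no
homology in negative degrees. The map in (b) is $\uH_{-k}$ of a map with cone
$E_{d_1}\otimes S^{\beta-\lambda_{d_1}}\simeq E_{d_1}\otimes S^{-\lam c}$. By
Lemma~\ref{le:key}, this cone has no homology in positive degrees. Both claims
follow.

For (c), apply Theorem~\ref{th:seq} with $k=0$. The coordinates $y_i$ with
$i>s$ lie in zero groups, as do the equations with $i>s+1$. Equation $s+1$ says
that $y_s=0$. The other coordinates and equations are those for $\und c'$, and
multiplication by $a_{c_{s+1}}\cdots a_{c_q}$ leaves the coordinates unchanged.
By Proposition~\ref{pr:cong}, the condition $y_s=0$ cuts out the torsion
subgroup.

The map in (d) is induced by $L(\und d')\subseteq L(\und d)$ on homotopy
classes of maps out of $L(\und c)$. It is surjective because this inclusion is
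an equality in degrees at most $2q$. A null homotopy in $L(\und d)$ has only
one component outside $L(\und d')$, namely a map
$h\colon L(\und c)_{2q}\to F_{d_{q+1}}$. So each class in the kernel is
represented by a map whose only component is $N\epsilon h$. Since $\epsilon h$
lies in $\Hom_G(L(\und c)_{2q},\Z)\cong\Z$, the kernel is cyclic. It is
infinite because the source has rank one and the target is torsion.
\end{proof}

\begin{thebibliography}{HHR}

\bibitem[AMR]{AMR} D. Ayala, A. Mazel-Gee and N. Rozenblyum, {\em Derived
Mackey functors and $C_{p^n}$-equivariant cohomology}, preprint, 2021,
arXiv:2105.02456.

\bibitem[BG1]{BG1} P. Balmer and M. Gallauer, {\em Permutation modules, Mackey
functors, and Artin motives}, in Representations of Algebras and Related
Structures, EMS Press, 2023.

\bibitem[BG2]{BG2} P. Balmer and M. Gallauer, {\em The geometry of permutation
modules}, arXiv:2307.04398.

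\bibitem[BD]{BD} S. Basu and P. Dey, {\em Equivariant cohomology for cyclic
groups}, Int. Math. Res. Not. IMRN 2025, Paper No. rnaf150.

\bibitem[D]{D} D. Dugger, {\em Coherence for invertible objects and
multi-graded homotopy rings}, Algebr. Geom. Topol. {\bf 14} (2014), 1055--1106.

\bibitem[DH1]{DH1} D. Dugger and C. Hazel, {\em The Bredon equivariant
cohomology of a point for cyclic groups}, preprint, 2026, arXiv:2602.18680.

\bibitem[DH2]{DH2} D. Dugger and C. Hazel, {\em Mackey homological algebra over
cyclic groups}, preprint, 2026, arXiv:2602.18670.

\bibitem[GM]{GM} J.~O. G\'omez and S.~K. Miller, {\em Integral permutation
twisted cohomology: one auspicious twist is all you need}, preprint, 2026,
arXiv:2610.40602.

\bibitem[HHR]{HHR} M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, {\em The slice
spectral sequence for certain $RO(C_{p^n})$-graded suspensions of $H\mZ$},
Bol. Soc. Mat. Mex. (3) {\bf 23} (2017), 289--317.

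\bibitem[SY]{SY} I. Sikora and G. Yan, {\em On the structure of the
$RO(G)$-graded homotopy of $H\und{M}$ for cyclic $p$-groups}, Algebr. Geom.
Topol. {\bf 25} (2025), 2933--2980.

\bibitem[TW]{TW} J. Th\'evenaz and P. Webb, {\em The structure of Mackey
functors}, Trans. Amer. Math. Soc. {\bf 347} (1995), 1865--1961.

\bibitem[Ze]{Ze} M. Zeng, {\em Equivariant Eilenberg--Mac Lane spectra in
cyclic $p$-groups}, preprint, 2017, arXiv:1710.01769.

\bibitem[Zh]{Zh} D. Zhang, {\em Complete $RO$-graded Tambara functor of $H\mZ$
for cyclic groups}, preprint, 2026, arXiv:2610.37885.

\end{thebibliography}

\end{document}
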